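\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\free}{\operatorname{free}}
\newcommand{\FC}{\mathcal FC_b^\infty}

\begin{document}

\title{Reversible measures and DLR equations on the whole line:\\ a short proof}
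\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a reaction--diffusion equation on $\R$ with space-time white noise, a diffusion operator that may be nonlocal, and a potential of polynomial growth. Bignamini, De Vecchi and Villanueva Mariz recently proved that invariance for this equation is equivalent to infinitesimal invariance. They also proved that reversibility is equivalent to infinitesimal reversibility, to an integration by parts formula and to the Dobrushin--Lanford--Ruelle (DLR) equations, with no moment assumption. We give a short, self-contained proof of the full statement. The DLR equations are obtained as a limit of finite-dimensional ones, without any dynamics. The two implications leading from the generator to the semigroup come from one identity for resolvents. A cutoff in this identity proves reversibility before any moment is known, so Gibbs measures need no a priori estimate of their own.
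\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations and setting}

The purpose of this note is to simplify the proof of the main theorem of \cite{BDV}. That theorem concerns the SPDE
\begin{equation}\label{eq:SPDE}
\partial_tX=-(H^\beta+m^2)X-V'(X)+\sqrt2\,\dot W,\qquad t>0,\ \xi\in\R,
\end{equation}
in which $m>0$, $\dot W$ is a space-time white noise and
\begin{equation}\label{eq:H}
H^\beta f(\xi)=-\beta_0f''(\xi)+\frac12\int_\R\big[2f(\xi)-f(\xi+z)-f(\xi-z)\big]\bar\beta(z)\dd z .
\end{equation}
Typical examples are $H^\beta=(-\Delta)^s$ with $\frac12<s\le1$, and a polynomial $V$ of even degree $q+1$ with positive leading coefficient. The equation is posed in the spaces $L^p_\rho$ with weight $\rho(\xi)=(1+k\xi^2)^{-r/2}$. The hypotheses (H0)--(H5) are stated where they are first needed. They are labelled as in \cite{BDV}, and each is implied by its counterpart there.

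An equilibrium of \eqref{eq:SPDE} can be described through the transition semigroup, through the Kolmogorov operator, or through its conditional laws on bounded intervals. There may be several equilibria, so these descriptions cannot be matched by a uniqueness argument. They are matched in \cite[Theorem 1.1 and Section 9.5]{BDV} by the following result, whose precise form is Theorem \ref{thm:main} below.

\begin{theorem}[Bignamini, De Vecchi, Villanueva Mariz]\label{thm:intro}
Assume \textup{(H0)--(H5)}, and let $\mu$ be a Borel probability measure on $L^2_\rho$ carried by $L^{2q}_\rho\cap C(\R)$.
\begin{itemize}
\item The measure $\mu$ is invariant if and only if it is infinitesimally invariant.
\item Reversibility, infinitesimal reversibility, the integration by parts formula and the DLR equations are equivalent properties of $\mu$.
\end{itemize}
\end{theorem}

For local operators, the identification of reversible and Gibbs measures goes back to Iwata \cite{Iwata} and Funaki \cite{Funaki}. In the generality of Theorem \ref{thm:intro}, the only earlier proof that we know is the one in \cite{BDV}. It has three main components:
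\begin{itemize}
\item a $\pi$-core theorem for dissipative SPDEs, built on a core theorem for Lipschitz drifts;
\item the SPDE on bounded intervals, whose invariant measure is identified through the strong Feller property and irreducibility;
\item two families of a priori estimates. The one for invariant measures uses commutator bounds in weighted Sobolev spaces. The one for Gibbs measures uses bounds on harmonic extensions, averaged over the length of the interval.
\end{itemize}
The proof below needs none of these components and uses no result of \cite{BDV}. We do not revisit the other theorems of that paper, such as the Fernique-type bound or the results on uniqueness and phase transitions.

\subsection{Discussion of the ideas of the proof}

The argument is organized around one further property: quasi-invariance of $\mu$ under shifts by $C^\infty_c(\R)$, with the density predicted by the action. This description of Gibbs measures is classical. See \cite{CR,RY} for measures on $C(\R)$ and \cite{AKR,AKPR} for lattice systems. The passage between quasi-invariance and integration by parts in Lemma \ref{lem:QI-IBP} is the standard one, as in \cite[Section 4]{AKPR}.

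\paragraph{DLR approach.} A quasi-invariant measure is unchanged if finitely many coordinates of the field are resampled from their Gibbs law. We take the coordinates along a basis of functions supported in an interval $\I$ and orthonormal for the energy. A lemma on random series, in the spirit of It\^o and Nisio \cite{IN}, shows that the expansion of the field converges uniformly. What remains of the field is harmonic in $\I$, so it is the harmonic extension of the boundary condition. The finite-dimensional DLR equations therefore converge to the DLR equation on $\I$. We borrow from \cite[Section 8.1]{BDV} the idea of applying the maximum principle after mollification.

\paragraph{Dynamical approach.} We truncate the drift and bound the gradients of the resulting resolvents uniformly. This is the strategy of Da Prato and R\"ockner \cite{DR}. It was applied to Gibbs measures on path space in \cite{KR,AKaR} and to Fokker--Planck equations in \cite{BDR}, and it also underlies the core theorem of \cite{BDV}. Two choices make it short here. We work in $L^1_\rho$, where every estimate on the solutions follows from one comparison lemma. We also use the Ornstein--Uhlenbeck semigroup in place of its generator, so that only first derivatives of the resolvents appear and no operator domain has to be described.

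\paragraph{A priori estimates.} The same comparison lemma bounds the moments of invariant measures. For a Gibbs measure we first prove reversibility, with a cutoff on a ball of radius $R$ whose gradient is $O(1/R)$. Such cutoffs go back to Gaffney's work on complete manifolds \cite{Gaffney}. The Gibbs measure is then invariant, and its moments come for free.

\medskip
The second part of Theorem \ref{thm:intro} is thus proved according to the scheme
\[
\begin{array}{ccccc}
\textbf{DLR equations}&\Longleftrightarrow&\textbf{quasi-invariant}&\Longrightarrow&\textbf{reversible}\\[4pt]
&&\Big\Uparrow&&\Big\Downarrow\\[6pt]
&&\textbf{integration by parts}&\Longleftarrow&\textbf{infinitesimally reversible}
\end{array}
\]
Besides basic analysis and measure theory, we use the Garsia--Rodemich--Rumsey inequality \eqref{eq:GRR} and three textbook facts from \cite{DZ}: It\^o's formula, the weak formulation of a mild solution, and the Markov property of equations with Lipschitz drift.

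\section{Notation and basic definitions}\label{sec:notation}

The parameters $r>1$, $k>0$ and $q\ge1$ are fixed by (H2) and (H3) below.

\begin{itemize}
\item We write $\scal fg:=\int_\R fg\dd\xi$ whenever $fg$ is integrable. The symbol $\lesssim$ denotes an inequality up to a constant. \emph{Bounded convergence} means pointwise convergence of uniformly bounded functions.

\item For $1\le p<\infty$, $\norm\cdot_p$ is the norm of $L^p_\rho:=L^p(\R,\rho\dd\xi)$, while $\norm\cdot_\infty$ is the unweighted supremum norm. We set
\[
B:=L^1_\rho,\qquad E:=L^{2q}_\rho .
\]
Since $\rho$ is integrable, $E\subseteq L^2_\rho\subseteq B$.

\item $\FC$ is the algebra of cylinder functions $\Phi(x)=\phi(\scal x{f_1},\dots,\scal x{f_d})$, where $\phi\in C^\infty_b(\R^d)$ and $f_i\in C^\infty_c(\R)$. They are Lipschitz on $B$. They generate the Borel $\sigma$-algebra of each $L^p_\rho$, and so they determine finite signed measures. We set $e_f(x):=e^{i\scal xf}$ and extend linear identities to complex functions.

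\item $\partial_gF(x)$ is the derivative of $s\mapsto F(x+sg)$ at $s=0$. The gradient $\delta F(x)$, when it exists, is the function such that $\partial_gF(x)=\scal g{\delta F(x)}$.

\item $\eta_\varepsilon$ is a standard even mollifier supported in $[-\varepsilon,\varepsilon]$. The function $\chi\in C^\infty_c(\R)$ is even, takes values in $[0,1]$ and equals $1$ on $[-1,1]$. For $R\ge1$, the function $\chi_R(x):=\chi(\norm x_{2q}/R)$ is of class $C^1$ on $E$ and vanishes outside a ball. Its gradient is $R^{-1}\chi'(\norm x_{2q}/R)\norm x_{2q}^{1-2q}|x|^{2q-2}x\rho$. H\"older's inequality and $\rho\le1$ give
\begin{equation}\label{eq:cutoff}
\sup_{x\in E}\norm{\delta\chi_R(x)}_1\lesssim R^{-1}.
\end{equation}

\item $\I$ always denotes a bounded open interval. $C_0(\I)$ is the space of continuous functions on $\R$ that vanish outside $\I$, with the norm $\norm\cdot_\infty$.
\end{itemize}

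\part{The operator $H^\beta$}

We write $A:=H^\beta+m^2$. The following two hypotheses are in force in the rest of the paper.

\begin{enumerate}
\item[(H0)] \emph{$\beta_0\ge0$, and $\bar\beta\ge0$ is even with $\int(1\wedge z^2)\bar\beta(z)\dd z<\infty$. For some $s_2>0$ we have $\bar\beta(z)\lesssim|z|^{-1-2s_2}$ when $|z|\ge1$. If $\beta_0=0$, there is $s_1\in(\frac12,1)$ such that $\bar\beta(z)\gtrsim|z|^{-1-2s_1}$ near $0$. If $\beta_0>0$, we put $s_1:=1$.}
\item[(H3)] \emph{$m>0$, $1<r<1+2s_2$, and $k>0$ is so small that $c_0:=\inf_\R(A\rho/\rho)>0$.}
\end{enumerate}

\noindent In the notation of \cite{BDV}, $c_0=m^2-\omega_{r,k}$.

\section{Weighted estimates for $H^\beta$}

The Fourier symbol of $A$ is
\[
a(\omega)=m^2+\beta_0\omega^2+\int_\R(1-\cos\omega z)\bar\beta(z)\dd z .
\]
The semigroup $S_t:=e^{-tA}$ is $e^{-m^2t}$ times the convolution with the law at time $t$ of a symmetric L\'evy process. In particular it is symmetric and preserves positivity. The energy is $\mathcal E(f,g):=\frac1{2\pi}\int a\,\hat f\,\overline{\hat g}\dd\omega$, and $\mathcal F$ is the Hilbert space of the $f\in L^2(\R)$ with finite energy. For smooth $f$ we set
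\[
[f]:=\sup_\R\frac{|f|+|f'|+|f''|}{\rho},\qquad \ell_f(x):=\scal{Af}x .
\]
By Plancherel's identity, $\ell_h(f)=\mathcal E(h,f)$ for $h\in C_c^\infty(\R)$ and $f\in\mathcal F$.

\begin{lemma}\label{lem:A}
Fix $\theta\in(0,s_1-\frac12)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $1/a$ is integrable. Every $f\in\mathcal F$ with $\mathcal E(f,f)\le1$ satisfies $\norm f_\infty\lesssim1$ and $|f(\xi)-f(\xi')|\lesssim|\xi-\xi'|^\theta$.
\item If $[f]<\infty$, then $|Af|\lesssim[f]\rho$, and hence $|\ell_f(x)|\lesssim[f]\norm x_1$.
\item We have $[S_tf]\le[f]$. For $1\le p<\infty$, the semigroup is strongly continuous on $L^p_\rho$ and $\norm{S_tx}_p\le e^{-c_0t/p}\norm x_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $a(\omega)\gtrsim1+|\omega|^{2s_1}$. When $\beta_0=0$, this is seen for large $|\omega|$ by restricting the integral to $|z|\le1/|\omega|$. Thus $(1+|\omega|^{2\theta})/a$ is integrable. By the Cauchy--Schwarz inequality $\int(1+|\omega|^\theta)|\hat f|\dd\omega\lesssim1$, and Fourier inversion gives both bounds.

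(ii) Since $\rho(\xi+z)\lesssim\rho(\xi)$ for $|z|\le1$, Taylor's formula handles the part $|z|\le1$ of the integral in \eqref{eq:H}. For $|z|>1$ we have $\bar\beta\lesssim\rho$, so that part is bounded by a multiple of $[f](\rho+\rho*\rho)$. Finally $\rho*\rho\lesssim\rho$, because one of $|z|$ and $|\xi-z|$ is at least $|\xi|/2$ and $\rho$ is integrable.

(iii) The function $\rho$ and its first two derivatives vanish at infinity. Hence $\partial_tS_t\rho=-S_tA\rho\le-c_0S_t\rho$, so that $S_t\rho\le e^{-c_0t}\rho$. As $S_t$ commutes with derivatives, $[S_tf]\le[f]$. By Jensen's inequality and symmetry,
\[
\norm{S_tx}_p^p\le\scal{|x|^p}{S_t\rho}\le e^{-c_0t}\norm x_p^p .
\]
Strong continuity is clear on $C_c^\infty(\R)$ and extends by density.
\end{proof}

\section{Harmonic extensions}

A function $\varphi\in B\cap C(\R)$ is \emph{harmonic in $\I$} if $\ell_h(\varphi)=0$ for all $h\in C^\infty_c(\I)$. We denote by $\mathcal F_\I$ the closure of $C_c^\infty(\I)$ in $\mathcal F$. By Lemma \ref{lem:A}(i), $\mathcal F_\I\subseteq C_0(\I)$.

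\begin{lemma}\label{lem:harm}
Every continuous $y\in L^1_\rho(\I^c)$ has exactly one extension $\varphi^y\in B\cap C(\R)$ that is harmonic in $\I$. If $\mathcal J$ is the closed $2$-neighborhood of $\I$, then
\begin{equation}\label{eq:max}
\sup_\I|\varphi^y|\le\sup_{\mathcal J\setminus\I}|y|+C_\I\int_{\I^c}|y|\rho\dd\xi .
\end{equation}
\end{lemma}

\begin{proof}
We first show that any harmonic extension $\varphi$ satisfies \eqref{eq:max}, which gives uniqueness. Take a continuous $\psi:\R\to[0,1]$ that equals $1$ within distance $1$ of $\I$ and vanishes outside $\mathcal J$. Put $u:=\psi\varphi$, $v:=\varphi-u$ and $u_\varepsilon:=u*\eta_\varepsilon$. Let $\xi_\varepsilon$ be a maximum point of $|u_\varepsilon|$.

If $\operatorname{dist}(\xi_\varepsilon,\I^c)\le\varepsilon$, then $|u_\varepsilon(\xi_\varepsilon)|\le\sup_{\mathcal J\setminus\I}|y|+o(1)$, since $u$ is uniformly continuous. Otherwise $h:=\eta_\varepsilon(\xi_\varepsilon-\cdot)$ belongs to $C_c^\infty(\I)$. Evaluating \eqref{eq:H} at the extremum $\xi_\varepsilon$, we find
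\[
m^2|u_\varepsilon(\xi_\varepsilon)|\le|Au_\varepsilon(\xi_\varepsilon)|=|\ell_h(u)|=|\ell_h(v)|\lesssim\int_{\I^c}|y|\rho\dd\xi .
\]
The last step holds because $|Ah|=\bar\beta*h\lesssim\rho$ on the support of $v$, uniformly in $\varepsilon$. Letting $\varepsilon\to0$ gives \eqref{eq:max}.

Suppose now that $y$ is the restriction of some $f\in C_c^\infty(\R)$. Subtracting from $f$ its orthogonal projection onto $\mathcal F_\I$ gives a harmonic extension of $y$. Such $y$ are dense for the norm on the right of \eqref{eq:max}. The general case follows by \eqref{eq:max}, since each $\ell_h$ is continuous on $B$.
\end{proof}

\part{Main results}

\section{The stochastic evolution equation}

From now on we also assume the following.

\begin{enumerate}
\item[(H1)] \emph{$\dot W$ is a space-time white noise on a probability space $(\Omega,\mathcal G,\mathbb P)$.}
\item[(H2)] \emph{$V\in C^2(\R)$, and there are $q\ge1$ and $M\ge0$ such that $|V'(z)|\lesssim1+|z|^q$ and $V''\ge-M$.}
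\item[(H4)] \emph{$V$ is bounded from below.}
\item[(H5)] \emph{$zV'(z)\ge\zeta_0|z|^{q+1}-\zeta_1$ for some $\zeta_0>0$ and $\zeta_1\ge0$.}
\end{enumerate}

We truncate the drift by setting $b_n(z):=V'\big(\int_0^z\chi(s/n)\dd s\big)$. Each $b_n$ is bounded and of class $C^1$, and $b_n'$ has compact support. There is a constant $C_1$, independent of $n$, such that
\begin{equation}\label{eq:bn}
b_n=V'\text{ on }[-n,n],\qquad b_n'\ge-M,\qquad|b_n(z)|\le C_1(1+|z|^q),\qquad\sgn(z)\,b_n(z)\ge-C_1 .
\end{equation}
The last inequality is our only use of (H5).

\subsection{Well-posedness and a priori estimate}

All the estimates on the dynamics come from the next lemma.

\begin{lemma}[Comparison]\label{lem:comp}
Let $c$ be a bounded measurable function on $[0,T]\times\R$ with $c\ge-L$, where $L\ge0$. Let $w_0\in B$ and $g\in L^1(0,T;B)$. The equation
\begin{equation}\label{eq:lin}
w_t=S_tw_0+\int_0^tS_{t-s}(g_s-c_sw_s)\dd s
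\end{equation}
has a unique solution in $C([0,T];B)$, and
\[
|w_t|\le e^{Lt}S_t|w_0|+\int_0^te^{L(t-s)}S_{t-s}|g_s|\dd s .
\]
In particular $\norm{w_t}_1\le e^{Lt}\big(\norm{w_0}_1+\int_0^t\norm{g_s}_1\dd s\big)$.
\end{lemma}

\begin{proof}
Let $\kappa:=\norm c_\infty$. Replacing $S_t$ by $e^{-\kappa t}S_t$ and $c$ by $c-\kappa$ gives an equivalent equation, which Picard iteration solves uniquely. Each term of the Picard series is obtained from $w_0$ and $g$ by applying the positive operators $e^{-\kappa t}S_t$ and multiplying by $\kappa-c\in[0,\kappa+L]$. The series is therefore dominated, term by term, by the series for the data $|w_0|$, $|g|$ and $c\equiv-L$. The sum of the latter is the stated bound.
\end{proof}

Let $Z_t:=\sqrt2\int_0^tS_{t-s}\dd W_s$. This is a centered Gaussian field, and we fix a jointly measurable version of it. Its variance at any point is $\frac1{2\pi}\int(1-e^{-2ta})a^{-1}\dd\omega$. By Lemma \ref{lem:A}(i), for every $p<\infty$,
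\begin{equation}\label{eq:Z}
\sup_{t\ge0}\E\norm{Z_t}_p^p<\infty,\qquad\lim_{t\to0}\E\norm{Z_t}_p^p=0 .
\end{equation}
A \emph{mild solution} of \eqref{eq:SPDE} with initial datum $x$ is a measurable adapted field $X$ such that, almost surely, $V'(X)\in L^1(0,T;B)$ for all $T$ and
\begin{equation}\label{eq:mild}
X_t=S_tx-\int_0^tS_{t-s}V'(X_s)\dd s+Z_t .
\end{equation}
With $b_n$ in place of $V'$, Picard iteration for $X-Z$ in $C([0,T];B)$ gives a unique solution $X^n=X^n(x)$ for every $x\in B$. It is a Markov process, and we call its semigroup $P_n(t)$.

\begin{proposition}\label{prop:wp}
For every $x\in E$ there is a mild solution $X=X(x)$, unique up to modification. For every $t$ we have $\norm{X^n_t-X_t}_1\to0$ almost surely. There is a constant $C_2$, independent of $x$ and $t$, such that
\begin{equation}\label{eq:apriori}
\big(\E\norm{X_t}_{2q}^{2q}\big)^{1/2q}\le e^{-c_0t/2q}\norm x_{2q}+C_2 .
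\end{equation}
\end{proposition}

\begin{proof}
Put $Y:=X^n-Z$ and $\Gamma:=C_1(1+|Z|^q)$. Let $g$ be the point of $[-\Gamma,\Gamma]$ nearest to $b_n(Y+Z)$. Since $b_n(Z)$ lies in this interval, $|b_n(Y+Z)-g|\le\norm{b_n'}_\infty|Y|$. Hence $b_n(Y+Z)=g+cY$ with $c$ bounded, where we set $c=0$ if $Y=0$.

We claim that $c\ge0$. Where $c\ne0$ we have $|b_n(Y+Z)|>\Gamma$. By \eqref{eq:bn}, $b_n(Y+Z)$ then has the sign of $Y+Z$, and $|Y+Z|>|Z|$. The last inequality forces $Y+Z$ to have the sign of $Y$, which proves the claim. Lemma \ref{lem:comp} with $L=0$ now gives
\[
|X^n_t|\le\bar X_t:=S_t|x|+\int_0^tS_{t-s}\Gamma_s\dd s+|Z_t| .
\]
The field $\bar X$ does not depend on $n$. It satisfies \eqref{eq:apriori} by Minkowski's inequality, Lemma \ref{lem:A}(iii) and \eqref{eq:Z}. In particular, $1+\bar X^q\in L^1(0,T;B)$ almost surely.

For $j\ge n$, the difference $X^j-X^n$ solves \eqref{eq:lin} with $w_0=0$, with $g=(b_n-b_j)(X^j)$, and with $c\ge-M$ a difference quotient of $b_n$. Therefore
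\begin{equation}\label{eq:cauchy}
\norm{X^j_t-X^n_t}_1\le e^{Mt}\int_0^t\norm{(b_j-b_n)(X^j_s)}_1\dd s .
\end{equation}
Since $|(b_j-b_n)(X^j)|\le2C_1(1+\bar X^q)\mathbb I_{\{\bar X>n\}}$, the sequence $X^n-Z$ is almost surely Cauchy in $C([0,T];B)$. Write its limit as $X-Z$. Then $|X|\le\bar X$, which gives \eqref{eq:apriori}, and $X$ solves \eqref{eq:mild} by dominated convergence.

Finally, \eqref{eq:cauchy} remains true with $V'$ in place of $b_j$ and any mild solution in place of $X^j$. Its right-hand side then tends to $0$ as $n\to\infty$. So every mild solution is the limit of $X^n$.
\end{proof}

We set $P(t)\Phi(x):=\E[\Phi(X_t(x))]$ for $x\in E$. A solution of \eqref{eq:mild} with continuous paths in $E$ is a mild solution in our sense, so $P(t)$ is the transition semigroup of \cite{BDV} restricted to $E$. Initial data outside $E$ play no role, since all our measures are carried by $E$.

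\subsection{Invariant, infinitesimally invariant and reversible measures}

For $h\in C_c^\infty(\R)$ let
\[
\Lambda_h(x):=\ell_h(x)+\scal h{V'(x)} .
\]
This function is continuous on $E$, and $|\Lambda_h(x)|\lesssim1+\norm x_{2q}^q$. The Kolmogorov operator acts on a cylinder function $\Phi=\phi(\scal\cdot{f_1},\dots,\scal\cdot{f_d})$ by
\[
\mathcal N_0\Phi:=\sum_{i,j}\scal{f_i}{f_j}\,\partial_i\partial_j\phi-\sum_i\Lambda_{f_i}\,\partial_i\phi .
\]
In particular $\mathcal N_0e_f=-(\scal ff+i\Lambda_f)e_f$. The weak form of \eqref{eq:mild} is
\[
\scal{X_t}f=\scal xf-\int_0^t\Lambda_f(X_s)\dd s+\sqrt2\,W_t(f),\qquad f\in C_c^\infty(\R).
\]
It\^o's formula and \eqref{eq:apriori} therefore give
\begin{equation}\label{eq:dynkin}
P(t)\Phi(x)-\Phi(x)=\int_0^tP(s)\mathcal N_0\Phi(x)\dd s,\qquad\Phi\in\FC,\ x\in E .
\end{equation}
It follows that $t\mapsto P(t)\Phi(x)$ is continuous.

\begin{definition}\label{def:inv}
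Let $\mu$ be a Borel probability measure on $L^2_\rho$ with $\mu(E)=1$. We call $\mu$
\begin{itemize}
\item \emph{invariant} if $\int P(t)\Phi\dd\mu=\int\Phi\dd\mu$ for all $t\ge0$ and $\Phi\in C_b(L^2_\rho)$;
\item \emph{reversible} if $\int\Psi P(t)\Phi\dd\mu=\int\Phi P(t)\Psi\dd\mu$ for all $t\ge0$ and $\Phi,\Psi\in C_b(L^2_\rho)$.
\end{itemize}
As in \cite{BDV}, each of the next three notions includes the requirement $\int\norm x_{2q}^q\dd\mu<\infty$. We say that $\mu$
\begin{itemize}
\item is \emph{infinitesimally invariant} if $\int\mathcal N_0\Phi\dd\mu=0$ for all $\Phi\in\FC$;
\item is \emph{infinitesimally reversible} if $\int\Psi\mathcal N_0\Phi\dd\mu=\int\Phi\mathcal N_0\Psi\dd\mu$ for all $\Phi,\Psi\in\FC$;
\item satisfies the \emph{integration by parts formula} if, for all $F\in\FC$ and $h\in C_c^\infty(\R)$,
\begin{equation}\label{eq:IBP}
\int\partial_hF\dd\mu=\int\Lambda_hF\dd\mu .
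\end{equation}
\end{itemize}
\end{definition}

Invariance means that the measures $\mu P(t)$ and $\mu$ coincide. Reversibility means that the measure $\mu(\mathrm dx)P(t)(x,\mathrm dx')$ on $E\times E$ is symmetric. So it suffices to test either property on $\FC$, and it then holds for all integrable functions. A reversible measure is invariant.

\begin{corollary}\label{cor:mom}
If $\mu$ is invariant, then $\int\norm x_{2q}^{2q}\dd\mu\le C_2^{2q}$.
\end{corollary}

\begin{proof}
By invariance and \eqref{eq:apriori}, for every $N$ and $t$,
\[
\int N\wedge\norm x_{2q}^{2q}\dd\mu\le\int N\wedge\big(e^{-c_0t/2q}\norm x_{2q}+C_2\big)^{2q}\dd\mu .
\]
Let $t\to\infty$ and then $N\to\infty$.
\end{proof}

\section{Gibbs measures and quasi-invariance}

This section does not use the dynamics.

\subsection{The DLR equations}

By a \emph{basis for $\I$} we mean an $\mathcal E$-orthonormal sequence $(h_j)$ in $C_c^\infty(\I)$ whose span is dense in $C_c^\infty(\I)$ for the $C^2$ norm. The Gram--Schmidt procedure produces one, starting from any normalized $h_1$. By Lemma \ref{lem:A}(ii), $(h_j)$ is an orthonormal basis of $\mathcal F_\I$, and $\varphi\in B\cap C(\R)$ is harmonic in $\I$ as soon as $\ell_{h_j}(\varphi)=0$ for all $j$.

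\begin{lemma}\label{lem:series}
Let $(g_j)$ be real measurable functions on a space with a finite measure $\nu$. Suppose that $\int\exp(\sum_jt_jg_j)\dd\nu$ is bounded over all finitely supported real sequences with $\sum_jt_j^2\le1$. Then $\sum_jg_jh_j$ converges in $C_0(\I)$ in $\nu$-measure.
\end{lemma}

\begin{proof}
Fix $0<\alpha<\theta$ and $p>1/\alpha$. The Garsia--Rodemich--Rumsey inequality \cite{GRR} gives
\begin{equation}\label{eq:GRR}
\norm f_\infty^p\lesssim\int_{\I^2}\frac{|f(\xi)-f(\xi')|^p}{|\xi-\xi'|^{1+\alpha p}}\dd\xi\dd\xi',\qquad f\in C_0(\I).
\end{equation}
The hypothesis implies $\norm{\sum t_jg_j}_{L^p(\nu)}\lesssim(\sum t_j^2)^{1/2}$ for all finite sums. Hence
\[
\int\Big\|\sum_{n<j\le n'}g_jh_j\Big\|_\infty^p\dd\nu\lesssim\int_{\I^2}\frac{\big(\sum_{j>n}|h_j(\xi)-h_j(\xi')|^2\big)^{p/2}}{|\xi-\xi'|^{1+\alpha p}}\dd\xi\dd\xi' .
\]
By Lemma \ref{lem:A}(i) and Bessel's inequality, $\sum_j|h_j(\xi)-h_j(\xi')|^2\lesssim|\xi-\xi'|^{2\theta}$. By dominated convergence, the right-hand side tends to $0$ as $n\to\infty$.
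\end{proof}

Take independent standard Gaussian variables $\gamma_j$ and set $\zeta:=\sum_j\gamma_jh_j$. This is a centered Gaussian element of $C_0(\I)$, with
\[
\E\scal\zeta f^2=\sum_j\scal{h_j}f^2=\scal f{\mathcal A_\I^{-1}f},\qquad f\in L^2(\I).
\]
Here $\mathcal A_\I$ is the Dirichlet realization of $A$, that is, the operator of the form $(\mathcal E,\mathcal F_\I)$. In particular the law of $\zeta$ does not depend on the basis. For continuous $y\in L^2_\rho(\I^c)$, let $\mu_{\free}^{\I,y}$ be the law of $\varphi^y+\zeta$, and set
\[
U(x):=\int_\I V(x(\xi))\dd\xi,\qquad\pi^{\I,y}:=\frac{e^{-U}\mu^{\I,y}_{\free}}{\int e^{-U}\dd\mu^{\I,y}_{\free}} .
\]
The function $e^{-U}$ is bounded by (H4). The family $\mu_{\free}^{\I,y}$ is continuous in $y$ by \eqref{eq:max}. It is the version of the conditional laws of the free field with which the DLR equations are formulated in \cite[Section 7]{BDV}.

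\begin{definition}
A probability measure $\mu$ with $\mu(E\cap C(\R))=1$ satisfies the \emph{DLR equations} if, for every $\I$, its conditional law given $x|_{\I^c}=y$ is $\pi^{\I,y}$ for almost every $y$.
\end{definition}

Since $\pi^{\I,y}$ is carried by $\{x:x|_{\I^c}=y\}$, this is equivalent to requiring, for every $\I$,
\begin{equation}\label{eq:DLR}
\int F\dd\mu=\int\Big(\int F\dd\pi^{\I,x|_{\I^c}}\Big)\mu(\mathrm dx),\qquad F\in\FC .
\end{equation}

\subsection{Quasi-invariance and DLR equations}

When $x\in E$ is shifted by $h\in C_c^\infty(\R)$, the formal action changes by the finite amount
\[
D_h(x):=\ell_h(x)+\frac12\mathcal E(h,h)+\int_\R\big[V(x+h)-V(x)\big]\dd\xi=\int_0^1\Lambda_h(x+sh)\dd s .
\]

\begin{definition}
A probability measure $\mu$ on $E$ is \emph{quasi-invariant} if, for all $h\in C_c^\infty(\R)$ and all Borel $F\ge0$,
\begin{equation}\label{eq:QI}
\int F(x+h)e^{-D_h(x)}\mu(\mathrm dx)=\int F\dd\mu .
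\end{equation}
\end{definition}

\begin{proposition}\label{prop:DLR}
A probability measure $\mu$ with $\mu(E\cap C(\R))=1$ satisfies the DLR equations if and only if it is quasi-invariant.
\end{proposition}

\begin{proof}
Suppose that $\mu$ satisfies the DLR equations, and let $h\ne0$. Choose $\I$ containing the support of $h$, and a basis for $\I$ such that $h=\tau h_1$ with $\tau>0$. For $x=\varphi^y+\zeta$ we have $\ell_h(x)=\tau\gamma_1$. Hence
\[
D_h(x)+U(x)=\tau\gamma_1+\tfrac12\tau^2+U(x+h).
\]
The change of variables $\gamma_1\mapsto\gamma_1+\tau$ shows that $\pi^{\I,y}$ satisfies \eqref{eq:QI} for this $h$. Integrating in $y$ gives \eqref{eq:QI} for $\mu$.

Conversely, let $\mu$ be quasi-invariant. Fix $\I$ and a basis for it, and set
\[
\mathcal H_n:=\operatorname{span}(h_1,\dots,h_n),\qquad\Pi_nx:=\sum_{j\le n}\ell_{h_j}(x)h_j,\qquad\zeta_n:=\sum_{j\le n}\gamma_jh_j .
\]

\emph{Step 1: the DLR equation along $\mathcal H_n$.} Let $\mathcal S(x):=\frac12\mathcal E(\Pi_nx,\Pi_nx)+U(x)$. For $h\in\mathcal H_n$ we have $\Pi_nh=h$ and $D_h(x)=\mathcal S(x+h)-\mathcal S(x)$. The function
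\[
\mathcal Z(x):=\int_{\mathcal H_n}e^{-\mathcal S(x+h)}\dd h\in(0,\infty)
\]
is invariant under shifts in $\mathcal H_n$. For $F\ge0$ and $h\in\mathcal H_n$, apply \eqref{eq:QI} to $F(x)e^{-\mathcal S(x-h)}/\mathcal Z(x)$. This gives
\[
\int\frac{F(x+h)e^{-\mathcal S(x+h)}}{\mathcal Z(x)}\,\mu(\mathrm dx)=\int\frac{F(x)e^{-\mathcal S(x-h)}}{\mathcal Z(x)}\,\mu(\mathrm dx).
\]
Integrate over $h\in\mathcal H_n$. The right-hand side becomes $\int F\dd\mu$. On the left, take $\Pi_nx+h$ as the new variable. We obtain
\begin{equation}\label{eq:DLRn}
\int F\dd\mu=\int\frac{\E\big[(Fe^{-U})(x-\Pi_nx+\zeta_n)\big]}{\E\big[e^{-U(x-\Pi_nx+\zeta_n)}\big]}\,\mu(\mathrm dx).
\end{equation}

\emph{Step 2: the limit of $x-\Pi_nx$.} Let $h\in C_c^\infty(\I)$ satisfy $\mathcal E(h,h)\le1$. Then $\norm h_\infty\lesssim1$. By (H2), $|D_h-\ell_h|\le C_R$ on the ball $\{\norm x_{2q}\le R\}$, with $C_R$ independent of $h$. Taking $F=1$ in \eqref{eq:QI} gives
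\[
\int_{\{\norm x_{2q}\le R\}}e^{-\ell_h}\dd\mu\le e^{C_R}.
\]
So Lemma \ref{lem:series} applies to $g_j=\ell_{h_j}$ on every ball. It follows that $\Pi_nx$ converges in $\mu$-measure to some $z(x)\in C_0(\I)$.

Since $\ell_{h_j}(\Pi_nx)=\ell_{h_j}(x)$ for $n\ge j$, almost every $x$ satisfies $\ell_{h_j}(x-z(x))=0$ for all $j$. Thus $x-z(x)$ is continuous, harmonic in $\I$, and equal to $x$ outside $\I$. By Lemma \ref{lem:harm}, it is $\varphi^{y}$ with $y=x|_{\I^c}$.

\emph{Step 3: conclusion.} Along a subsequence, $x-\Pi_nx\to\varphi^y$ uniformly for $\mu$-almost every $x$, and $\zeta_n\to\zeta$ uniformly almost surely. Let $F\in\FC$. The functions $Fe^{-U}$ and $e^{-U}$ are bounded and continuous on $x+C_0(\I)$. Hence the quotient in \eqref{eq:DLRn} converges to $\int F\dd\pi^{\I,y}$. It is bounded by $\norm F_\infty$, and \eqref{eq:DLR} follows.
\end{proof}

\begin{remark}
This proof does not use (H5). The Gaussian measure with covariance $A^{-1}$ is quasi-invariant for $V=0$, by the Cameron--Martin formula. So the case $V=0$ confirms that the measures $\mu_{\free}^{\I,y}$ are its conditional laws.
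\end{remark}

\subsection{Quasi-invariance and integration by parts}

For $h\in C_c^\infty(\R)$, let $\mathcal T_h$ be the class of bounded Borel functions $F$ on $E$ such that $F$ vanishes outside a ball, $s\mapsto F(x+sh)$ is of class $C^1$ for every $x$, and $\partial_hF$ is bounded. For such $F$, both sides of \eqref{eq:IBP} make sense without any moment condition.

\begin{lemma}\label{lem:QI-IBP}
Let $\mu$ be a probability measure on $E$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The measure $\mu$ is quasi-invariant if and only if \eqref{eq:IBP} holds for all $h\in C_c^\infty(\R)$ and $F\in\mathcal T_h$.
\item If, for every $h$, we have $\Lambda_h\in L^1(\mu)$ and \eqref{eq:IBP} holds on $\FC$, then $\mu$ is quasi-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $F\in\mathcal T_h$ let $F_t(x):=F(x+th)e^{-D_{th}(x)}$. We have $D_{th}(x)=\int_0^t\Lambda_h(x+sh)\dd s$, and $\Lambda_h$ is bounded on balls. Hence $F_t\in\mathcal T_h$ and $\partial_tF_t=\partial_hF_t-\Lambda_hF_t$. This derivative is bounded, locally uniformly in $t$, so
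\[
\frac{\mathrm d}{\mathrm dt}\int F_t\dd\mu=\int(\partial_hF_t-\Lambda_hF_t)\dd\mu .
\]
If $\mu$ is quasi-invariant, the left-hand side vanishes, and $t=0$ gives \eqref{eq:IBP}. If \eqref{eq:IBP} holds on $\mathcal T_h$, the right-hand side vanishes, so \eqref{eq:QI} holds on $\mathcal T_h$. In particular it holds for $F=\chi_R\Phi$ with $\Phi\in\FC$, and hence with $\Phi$ bounded and Borel. As $R$ is arbitrary, \eqref{eq:QI} follows.

(ii) Apply \eqref{eq:IBP} to $F(\cdot+sh)$, with $F\in\FC$, and integrate in $s$:
\[
\int\big[F(x+th)-F(x)\big]\mu(\mathrm dx)=\int_0^t\!\!\int F(x+sh)\Lambda_h(x)\,\mu(\mathrm dx)\dd s .
\]
Both sides are integrals of $F$ against finite signed measures. The identity therefore holds for every bounded Borel $F$. For $F\in\mathcal T_h$, differentiation at $t=0$ gives \eqref{eq:IBP}, and (i) applies.
\end{proof}

\section{The equivalences without moment conditions}

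\subsection{An identity for the truncated resolvents}

Let $\mathscr C$ be the class of bounded Lipschitz functions $u:B\to\R$ such that, for every $g\in B$, the derivative $\partial_gu$ exists and is continuous on $B$. It contains $\FC$. Continuous directional derivatives are linear in the direction, and $|\partial_gu|\le\Lip(u)\norm g_1$. Hence $(x,g)\mapsto\partial_gu(x)$ is jointly continuous. By the duality between $L^1$ and $L^\infty$, the gradient exists and
\begin{equation}\label{eq:grad}
|\delta u(x)|\le\Lip(u)\,\rho .
\end{equation}
The map $\delta u:B\to B$ is weakly continuous, and so it is Borel.

For $\Phi\in\FC$ and $\lambda>M$, define
\[
G_\lambda\Phi:=\int_0^\infty e^{-\lambda t}P(t)\Phi\dd t,\qquad G^n_\lambda\Phi:=\int_0^\infty e^{-\lambda t}P_n(t)\Phi\dd t .
\]
By Proposition \ref{prop:wp}, $G_\lambda^n\Phi\to G_\lambda\Phi$ boundedly on $E$. The truncation error $r_n(x):=V'(x)-b_n(x)$ satisfies, by \eqref{eq:bn},
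\begin{equation}\label{eq:rn}
\sup_n\norm{r_n(x)}_1\lesssim1+\norm x_{2q}^q,\qquad\lim_{n\to\infty}\norm{r_n(x)}_1=0,\qquad x\in E .
\end{equation}
Formally, $u=G^n_\lambda\Phi$ solves $\mathcal N_0u=\lambda u-\Phi-\scal{r_n}{\delta u}$. The next proposition says that an identity known for exponentials may be applied to $u$, with this value for $\mathcal N_0u$. We prove it in Part \ref{part:lip}.

\begin{proposition}\label{prop:key}
Let $\Phi\in\FC$, $\lambda>M$, $n\in\N$ and $u:=G^n_\lambda\Phi$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $u\in\mathscr C$ and $\Lip(u)\le\Lip(\Phi)/(\lambda-M)$.
\item Let $\mu$ be a probability measure on $E$. Let $w:E\to\R$ be bounded and Borel, and let $K:E\to B$ be Borel, with $\int(|w|\norm x_{2q}^q+\norm K_1)\dd\mu<\infty$. If
\begin{equation}\label{eq:keyhyp}
\int w\,\mathcal N_0e_f\dd\mu=\int\scal K{\delta e_f}\dd\mu\qquad\text{for all }f\in C_c^\infty(\R),
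\end{equation}
then
\begin{equation}\label{eq:key}
\int w\,(\lambda u-\Phi)\dd\mu=\int\scal{K+wr_n}{\delta u}\dd\mu .
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Assume \textup{(H0)--(H5)}, and let $\mu$ be a Borel probability measure on $L^2_\rho$ with $\mu(E\cap C(\R))=1$. Then $\mu$ is invariant if and only if it is infinitesimally invariant. Moreover, the following are equivalent:
\begin{enumerate}
\item $\mu$ is reversible;
\item $\mu$ is infinitesimally reversible;
\item $\mu$ satisfies the integration by parts formula;
\item $\mu$ satisfies the DLR equations;
\item $\mu$ is quasi-invariant.
\end{enumerate}
Each of these seven properties implies $\int\norm x_{2q}^{2q}\dd\mu\le C_2^{2q}$.
\end{theorem}

\begin{proof}
Throughout the proof $\Phi,\Psi\in\FC$, $\lambda>M$, $u_n:=G_\lambda^n\Phi$ and $v_n:=G^n_\lambda\Psi$. By Proposition \ref{prop:key}(i), the functions $u_n$ and $v_n$ are bounded and Lipschitz on $B$, uniformly in $n$. The last assertion of the theorem follows from the others and Corollary \ref{cor:mom}.

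\medskip\noindent\textbf{Invariant $\Rightarrow$ infinitesimally invariant.} Corollary \ref{cor:mom} gives the required moment, so $\mathcal N_0\Phi\in L^1(\mu)$. Integrating \eqref{eq:dynkin} against $\mu$ gives $0=t\int\mathcal N_0\Phi\dd\mu$.

\medskip\noindent\textbf{Infinitesimally invariant $\Rightarrow$ invariant.} Proposition \ref{prop:key} applies with $w=1$ and $K=0$. By \eqref{eq:rn} and dominated convergence,
\[
\Big|\int(\lambda u_n-\Phi)\dd\mu\Big|\lesssim\int\norm{r_n}_1\dd\mu\longrightarrow0 .
\]
Thus $\lambda\int G_\lambda\Phi\dd\mu=\int\Phi\dd\mu$ for all $\lambda>M$. The function $t\mapsto\int P(t)\Phi\dd\mu$ is bounded and continuous. By uniqueness of Laplace transforms, it is constantly equal to $\int\Phi\dd\mu$.

\medskip\noindent\textbf{1.$\Rightarrow$2.} The measure $\mu$ is invariant, so Corollary \ref{cor:mom} gives the required moment. By \eqref{eq:dynkin} and reversibility, as $t\to0$,
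\[
\frac1t\int\Psi\,\big(P(t)\Phi-\Phi\big)\dd\mu=\frac1t\int_0^t\!\!\int\big(P(s)\Psi\big)\,\mathcal N_0\Phi\dd\mu\dd s\longrightarrow\int\Psi\mathcal N_0\Phi\dd\mu .
\]
The left-hand side is symmetric in $\Phi$ and $\Psi$, and hence so is the limit.

\medskip\noindent\textbf{2.$\Rightarrow$3.} The product rule $\mathcal N_0(\Phi\Psi)=\Phi\mathcal N_0\Psi+\Psi\mathcal N_0\Phi+2\scal{\delta\Phi}{\delta\Psi}$ gives, for $h\in C_c^\infty(\R)$,
\[
e_h\,\mathcal N_0(\Phi e_{-h})-\Phi e_{-h}\,\mathcal N_0e_h=\mathcal N_0\Phi+2i\,(\Lambda_h\Phi-\partial_h\Phi).
\]
By symmetry, the left-hand side has integral zero. So does $\mathcal N_0\Phi$, because $\mathcal N_01=0$. This is \eqref{eq:IBP}.

\medskip\noindent\textbf{3.$\Rightarrow$5.} This is Lemma \ref{lem:QI-IBP}(ii).

\medskip\noindent\textbf{4.$\Leftrightarrow$5.} This is Proposition \ref{prop:DLR}.

\medskip\noindent\textbf{5.$\Rightarrow$1.} Let $w:=\chi_Rv_n$. For $f\in C_c^\infty(\R)$, the real and imaginary parts of $we_f$ belong to $\mathcal T_f$. By Lemma \ref{lem:QI-IBP}(i),
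\[
\int\big(\partial_fw+i\scal ffw\big)e_f\dd\mu=\int\Lambda_fwe_f\dd\mu .
\]
After multiplication by $i$, this is \eqref{eq:keyhyp} with $K=-\delta w=-\chi_R\delta v_n-v_n\delta\chi_R$. The integrability condition holds because $w$ vanishes outside a ball and $\norm K_1$ is bounded, by \eqref{eq:cutoff} and \eqref{eq:grad}. So \eqref{eq:key} gives
\[
\int\chi_R\big(\lambda u_nv_n+\scal{\delta u_n}{\delta v_n}\big)\dd\mu-\int\chi_Rv_n\Phi\dd\mu=\int v_n\scal{\chi_Rr_n-\delta\chi_R}{\delta u_n}\dd\mu .
\]
The first integral is symmetric in $\Phi$ and $\Psi$. Exchange their roles and subtract. Using \eqref{eq:cutoff}, we obtain
\[
\Big|\int\chi_R\,(u_n\Psi-v_n\Phi)\dd\mu\Big|\lesssim\int\chi_R\norm{r_n}_1\dd\mu+\frac1R,
\]
with a constant independent of $n$ and $R$. For fixed $R$, the function $\chi_R\norm{r_n}_1$ tends to $0$ boundedly, by \eqref{eq:rn}. Letting $n\to\infty$ and then $R\to\infty$ yields
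\[
\int\Psi\,G_\lambda\Phi\dd\mu=\int\Phi\,G_\lambda\Psi\dd\mu,\qquad\lambda>M .
\]
By uniqueness of Laplace transforms, $\int\Psi P(t)\Phi\dd\mu=\int\Phi P(t)\Psi\dd\mu$ for all $t\ge0$.
\end{proof}

\begin{remark}
The implication 3.$\Rightarrow$5. uses only that $\Lambda_h\in L^1(\mu)$, which is needed anyway for \eqref{eq:IBP} to make sense. The theorem therefore remains true if the moment requirement is dropped from the definition of the integration by parts formula. This is the form stated in \cite[Theorem 1.1]{BDV}.
\end{remark}

\part{Results on SPDEs with bounded drift}\label{part:lip}

\section{Proof of Proposition \ref{prop:key}}

Here $n$ is fixed, and we write $b:=b_n$.

\subsection{Derivative with respect to the initial datum}

\begin{proof}[Proof of Proposition \ref{prop:key}(i)]
We argue pathwise. Denote by $J^c_tg$ the solution of \eqref{eq:lin} with initial value $g\in B$ and no source term. For $x,x'\in B$,
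\[
X^n_t(x')-X^n_t(x)=J_t^{c(x,x')}(x'-x),\qquad c(x,x'):=\int_0^1b'\big((1-\tau)X^n(x)+\tau X^n(x')\big)\dd\tau\ge-M .
\]
By Lemma \ref{lem:comp}, $x\mapsto X^n_t(x)$ is $e^{Mt}$-Lipschitz on $B$. Recall that $b'$ is bounded and uniformly continuous. Hence $c(x,x')$ is uniformly bounded, and it depends continuously on $(x,x')$ for convergence in the measure $\mathrm ds\,\rho\dd\xi$ on $[0,t]\times\R$. For two such coefficients $c$ and $c'$, Lemma \ref{lem:comp} also gives
\[
\norm{J_t^{c'}g-J^c_tg}_1\le e^{Mt}\int_0^t\norm{(c_s-c'_s)J^c_sg}_1\dd s .
\]
By dominated convergence, $(x,x')\mapsto J_t^{c(x,x')}g$ is continuous.

Taking $x'=x+\varepsilon g$, we see that $\partial_gX^n_t(x)=J_t^{c(x,x)}g$ exists, is continuous in $x$, and has norm at most $e^{Mt}\norm g_1$. Since $\lambda>M$, the claim follows by applying the chain rule and dominated convergence to $u(x)=\int_0^\infty e^{-\lambda t}\E[\Phi(X^n_t(x))]\dd t$.
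\end{proof}

\subsection{The Ornstein--Uhlenbeck semigroup}

Let $T(t)F(x):=\E[F(S_tx+Z_t)]$. We compute the derivative of $\int w\,T(t)u\dd\mu$ at $t=0$ in two ways.

\begin{proof}[Proof of Proposition \ref{prop:key}(ii)]
\emph{Step 1: the pointwise derivative.} We show that
\begin{equation}\label{eq:point}
\frac{T(t)u-u}t\longrightarrow\lambda u-\Phi+\scal{b(x)}{\delta u}\qquad\text{boundedly on $B$, as }t\to0 .
\end{equation}
We have $S_tx+Z_t=X^n_t+t\,\bar b_t$, where $\bar b_t:=t^{-1}\int_0^tS_{t-s}b(X^n_s)\dd s$ satisfies $|\bar b_t|\le\norm b_\infty$. By \eqref{eq:Z} and Lemma \ref{lem:A}(iii), $X^n_t\to x$ in $L^1(\Omega;B)$, and hence $\bar b_t\to b(x)$ in $L^1(\Omega;B)$. The joint continuity of $(x,g)\mapsto\partial_gu(x)$ gives
\[
\frac{T(t)u-P_n(t)u}t=\E\int_0^1\scal{\bar b_t}{\delta u(X^n_t+\tau t\,\bar b_t)}\dd\tau\longrightarrow\scal{b(x)}{\delta u(x)} .
\]
On the other hand, the semigroup property gives
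\[
\frac{P_n(t)u-u}t=\frac{e^{\lambda t}-1}t\,u-\frac{e^{\lambda t}}t\int_0^te^{-\lambda s}P_n(s)\Phi\dd s\longrightarrow\lambda u-\Phi .
\]
Both convergences are bounded, and their sum is \eqref{eq:point}.

\medskip
\emph{Step 2: the hypothesis in integrated form.} Let $\tilde K(x):=K(x)+w(x)V'(x)$, so that $\int\norm{\tilde K}_1\dd\mu<\infty$. We claim that, for every $F\in\mathscr C$,
\begin{equation}\label{eq:int}
\int w\,\big(T(t)F-F\big)\dd\mu=\int_0^t\!\!\int\E\big[\scal{S_s\tilde K(x)}{\delta F(S_sx+Z_s)}\big]\mu(\mathrm dx)\dd s .
\end{equation}
The hypothesis \eqref{eq:keyhyp} reads
\begin{equation}\label{eq:exp}
-\int w\,\big(\scal ff+i\ell_f\big)e_f\dd\mu=i\int\scal{\tilde K}f\,e_f\dd\mu .
\end{equation}
It extends to every smooth $f$ with $[f]<\infty$. Indeed, $f_j:=\chi(\cdot/j)f$ satisfies $[f_j]\lesssim[f]$, and $f_j\to f$ and $Af_j\to Af$ pointwise. Lemma \ref{lem:A}(ii) then allows dominated convergence.

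By Lemma \ref{lem:A}(iii), we may thus use \eqref{eq:exp} with $S_sf$ in place of $f\in C_c^\infty(\R)$. Since $\scal{Z_s}f$ is Gaussian,
\[
T(s)e_f=\exp\Big(-\int_0^s\scal{S_\tau f}{S_\tau f}\dd\tau\Big)\,e_{S_sf},
\qquad
\partial_sT(s)e_f=-\big(\scal{S_sf}{S_sf}+i\ell_{S_sf}\big)T(s)e_f .
\]
Therefore
\[
\int w\,\partial_sT(s)e_f\dd\mu=i\int\scal{S_s\tilde K}f\,T(s)e_f\dd\mu .
\]
Integration in $s$ gives \eqref{eq:int} for $F=e_f$.

\medskip
\emph{Step 3: from exponentials to $\mathscr C$.} Consider $F=\phi(\scal\cdot{f_1},\dots,\scal\cdot{f_d})$ with $f_i\in C_c^\infty(\R)$. If $\phi\in C_c^\infty(\R^d)$, then \eqref{eq:int} follows from Step 2 by Fourier inversion and Fubini's theorem.

By dominated convergence, \eqref{eq:int} passes to the limit whenever $F_j\to F$ boundedly, $\sup_j\Lip(F_j)<\infty$, and $\partial_gF_j(x)\to\partial_gF(x)$ for all $x,g\in B$. Cutting off and mollifying $\phi$, we therefore obtain \eqref{eq:int} for every $\phi\in C^1_b(\R^d)$.

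Finally, let $F\in\mathscr C$ and define the finite-rank operators
\[
Q_jx:=\sum_{|l|\le j^2}(x*\eta_{1/j})(l/j)\,\mathbb I_{[l/j,(l+1)/j)} .
\]
Since $|Q_jx|\lesssim j\,\mathbb I_{[-2/j,2/j]}*|x|$, they are uniformly bounded on $B$. We have $Q_jx\to x$ in $B$ for $x\in C_c(\R)$, and hence for all $x\in B$. Each $F\circ Q_j$ has the form just treated, and
\[
\partial_g(F\circ Q_j)(x)=\partial_{Q_jg}F(Q_jx)\longrightarrow\partial_gF(x).
\]
This proves \eqref{eq:int} on $\mathscr C$.

\medskip
\emph{Step 4: conclusion.} Take $F=u$ in \eqref{eq:int}, divide by $t$ and let $t\to0$. On the left we use \eqref{eq:point}. On the right, the expectation is bounded by $\Lip(u)\norm{\tilde K(x)}_1$, and by joint continuity it tends to $\scal{\tilde K(x)}{\delta u(x)}$ as $s\to0$. Hence
\[
\int w\,\big(\lambda u-\Phi+\scal{b(x)}{\delta u}\big)\dd\mu=\int\scal{K+wV'(x)}{\delta u}\dd\mu,
\]
which is \eqref{eq:key}.
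\end{proof}

\section*{Declaration of generative AI use}
\addcontentsline{toc}{section}{Declaration of generative AI use}
This note, including its proofs, was written by an AI system.

\begin{thebibliography}{99}

\bibitem{AKaR}
S.~Albeverio, H.~Kawabi, M.~R\"ockner,
\emph{Strong uniqueness for both Dirichlet operators and stochastic dynamics to Gibbs measures on a path space with exponential interactions},
arXiv:1006.5590.

\bibitem{AKPR}
S.~Albeverio, Yu.~Kondratiev, T.~Pasurek, M.~R\"ockner,
\emph{Existence and a priori estimates for Euclidean Gibbs states},
arXiv:math/0512462.

\bibitem{AKR}
S.~Albeverio, Yu.~Kondratiev, M.~R\"ockner,
\emph{Ergodicity for the stochastic dynamics of quasi-invariant measures with applications to Gibbs states},
J. Funct. Anal. \textbf{149} (1997), 415--469.

\bibitem{BDV}
D.~A.~Bignamini, F.~C.~De Vecchi, C.~Villanueva Mariz,
\emph{Integration by parts and DLR equations for SPDEs on the whole line},
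arXiv:2611.14199 (2026).

\bibitem{BDR}
V.~Bogachev, G.~Da Prato, M.~R\"ockner,
\emph{Existence and uniqueness of solutions for Fokker--Planck equations on Hilbert spaces},
arXiv:0907.1431.

\bibitem{CR}
Ph.~Courr\`ege, P.~Renouard,
\emph{Oscillateur anharmonique, mesures quasi-invariantes sur $C(\R,\R)$ et th\'eorie quantique des champs en dimension $d=1$},
Ast\'erisque \textbf{22--23} (1975), 3--245.

\bibitem{DR}
G.~Da Prato, M.~R\"ockner,
\emph{Singular dissipative stochastic equations in Hilbert spaces},
Probab. Theory Related Fields \textbf{124} (2002), 261--303.

\bibitem{DZ}
G.~Da Prato, J.~Zabczyk,
\emph{Stochastic Equations in Infinite Dimensions}, 2nd ed.,
Cambridge University Press, 2014.

\bibitem{Funaki}
T.~Funaki,
\emph{The reversible measures of multi-dimensional Ginzburg--Landau type continuum model},
Osaka J. Math. \textbf{28} (1991), 463--494.

\bibitem{Gaffney}
M.~P.~Gaffney,
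\emph{A special Stokes's theorem for complete Riemannian manifolds},
Ann. of Math. \textbf{60} (1954), 140--145.

\bibitem{GRR}
A.~M.~Garsia, E.~Rodemich, H.~Rumsey, Jr.,
\emph{A real variable lemma and the continuity of paths of some Gaussian processes},
Indiana Univ. Math. J. \textbf{20} (1970), 565--578.

\bibitem{IN}
K.~It\^o, M.~Nisio,
\emph{On the convergence of sums of independent Banach space valued random variables},
Osaka J. Math. \textbf{5} (1968), 35--48.

\bibitem{Iwata}
K.~Iwata,
\emph{Reversible measures of a $P(\phi)_1$-time evolution},
in: Probabilistic Methods in Mathematical Physics (Katata/Kyoto, 1985), Academic Press, 1987, 195--209.

\bibitem{KR}
H.~Kawabi, M.~R\"ockner,
\emph{Essential self-adjointness of Dirichlet operators on a path space with Gibbs measures via an SPDE approach},
J. Funct. Anal. \textbf{242} (2007), 486--518.

\bibitem{RY}
G.~Royer, M.~Yor,
\emph{Repr\'esentation int\'egrale de certaines mesures quasi-invariantes sur $C(\R)$; mesures extr\'emales et propri\'et\'e de Markov},
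Ann. Inst. Fourier \textbf{26} (1976), no.~2, 7--24.

\end{thebibliography}

\end{document}
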